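\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\arabic*),leftmargin=4ex}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sch}[1]{\langle #1\rangle}

\begin{document}
\title{Real Schemes of Type I Need Not Be Maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Rokhlin conjectured in 1978 that a real scheme of plane algebraic curves is of
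type~I if and only if it is not part of a larger real scheme of the same degree.
Shustin disproved the ``if'' part in 1985. We disprove the ``only if'' part in
every even degree $m\geq 8$. Each of our schemes of type~I can be enlarged by
one non-empty oval and is part of the scheme of an $M$-curve. The bound on the
even degree is sharp.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Let $f\in\R[x_0,x_1,x_2]$ be a form of degree $m$ whose zero set
$A\subset\CP^2$ is nonsingular. We call $A$ a \emph{curve} of degree $m$ and
write $\R A=A\cap\RP^2$. The isotopy class of $\R A$ in $\RP^2$ is a
\emph{real scheme of degree $m$}. If $m=2k$ is even, then every component of
$\R A$ is an \emph{oval}, that is, it bounds a disc. By Harnack's theorem
\cite{Harnack}, the number of ovals is at most
\[
M=(2k-1)(k-1)+1 .
\]
A curve with $M-j$ ovals is an \emph{$(M-j)$-curve}. An oval is \emph{empty} if
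it encloses no other oval. In the usual notation for schemes, a number $\alpha$
stands for $\alpha$ empty ovals, $1\sch{X}$ for an oval enclosing the
arrangement $X$, and $\sqcup$ for arrangements that lie outside each other.

A curve $A$ is of \emph{type I} if $A\setminus\R A$ is disconnected. A real
scheme of degree $m$ is of \emph{type I} if every curve of degree $m$ with this
scheme is of type~I. A scheme $S$ is \emph{part} of a scheme $T$ if $S$ is
obtained by deleting components from $T$. A real scheme is \emph{maximal} if,
in Rokhlin's words, it is ``not part of a larger real scheme of the same
degree''.

\begin{Conj}[Rokhlin {\cite[\S3.9]{Rokhlin}}]\label{conj}
A real scheme is of type I if and only if it is maximal.
\end{Conj}

Rokhlin noted that Conjecture~\ref{conj} holds for $m\leq 6$, and he traced the
idea to a remark of Klein. Shustin \cite{Shustin} found maximal schemes of
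degree $8$ that are not of type~I. To our knowledge, the other implication, that
schemes of type~I are maximal, has remained open. See \cite[\S5]{Viro86} for the
history, and Gabard \cite{Gabard12,Gabard13} for an extensive study of this
implication.

The idea of this paper is easy to explain in degree $8$. The scheme
$\sch{15\sqcup1\sch{4}}$ has $M-2=20$ ovals, and it is of type~I by a congruence
of Kharlamov and Marin. The congruences for $M$- and $(M-1)$-curves do not
allow us to add empty ovals to it. They do allow a non-empty oval, because such
an oval changes the parity of all the ovals it encloses. Indeed,
\[
\sch{1\sqcup1\sch{14\sqcup1\sch{5}}}
\]
is the scheme of an $M$-curve of degree $8$. Deleting its outer non-empty oval
and one of its five innermost ovals leaves $\sch{15\sqcup1\sch{4}}$.

To state the general result, we put
\begin{equation}\label{eq:ag}
a=\tfrac32k(k-1),\qquad g=\tfrac12(k-1)(k-2),
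\end{equation}
so that $a+g+1=M$ and $a-g+1=k^2$. For $k\geq4$ we consider the following
schemes.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & k\text{ even} & k\text{ odd}\\ \hline
S & \sch{(a-3)\sqcup1\sch{g+1}} & \sch{(a-7)\sqcup1\sch{g+5}}\\
S' & \sch{1\sqcup1\sch{(a-4)\sqcup1\sch{g+1}}}
   & \sch{(a-10)\sqcup1\sch{3}\sqcup1\sch{g+5}}\\
S'' & \sch{1\sqcup1\sch{(a-4)\sqcup1\sch{g+2}}}
   & \sch{(a-9)\sqcup1\sch{3}\sqcup1\sch{g+5}}
\end{array}
\]

\begin{Thm}\label{thm:main}
Let $k\geq4$. Then $S$, $S'$ and $S''$ are real schemes of degree $2k$, with
$M-2$, $M-1$ and $M$ ovals, respectively. The scheme $S$ is of type~I, it is
part of $S'$, and $S'$ is part of $S''$. In particular, $S$ is not maximal.
\end{Thm}

\begin{Cor}\label{cor:sharp}
Let $m$ be even. All real schemes of type~I and degree $m$ are maximal if and
only if $m\leq6$.
\end{Cor}

\begin{Rem}
\begin{enumerate}
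\item
Together with \cite{Shustin}, Theorem~\ref{thm:main} shows that both
implications in Conjecture~\ref{conj} fail in degree $8$.
\item
All our curves come from Hilbert's method of repeatedly perturbing the union of
a curve with a conic \cite{Hilbert}, see also \cite[\S1]{Viro90}. We encode
this method by diagrams of signs, in the manner of Viro's patchworking
\cite{Viro86}. The $M$-scheme of degree $8$ above is a classical product of
Hilbert's method, and we claim no priority for individual curves. What is new
is that a scheme of type~I is part of another scheme of the same degree.
\item
We do not treat odd degrees. Nor do we decide the weaker assertion that a scheme
of type~I cannot be enlarged by \emph{empty} ovals alone, see
Section~\ref{sec:klein}.
\end{enumerate}
\end{Rem}

Section~\ref{sec:context} describes the evidence on which the conjecture
rested, and Section~\ref{sec:prelim} recalls the congruences. In
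Section~\ref{sec:patterns} we turn Hilbert's method into a combinatorial rule.
We use this rule to realize $S$ in Section~\ref{sec:typeI}. In
Section~\ref{sec:larger} we realize $S'$ and $S''$ and deduce
Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}.

\section{Connections to Hilbert's Sixteenth Problem}
\label{sec:context}
Hilbert's sixteenth problem asks for the real schemes of a given degree. Under
Conjecture~\ref{conj}, every scheme of type~I would prohibit all schemes that
properly contain it. Two classical facts point in this direction. Neither is
used in our proofs.

\subsection{Totally real pencils}
Suppose that a curve of degree $2k$ has a \emph{nest of depth $k$}, that is, $k$
ovals totally ordered by enclosure. Every real line through a point inside the
innermost oval meets the nest in $2k$ points. By B\'ezout's theorem there is no
further oval. Moreover, the projection from this point maps only real points of
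the curve to $\RP^1$, so the curve is of type~I. Thus one count of intersection
points proves both properties in Conjecture~\ref{conj}.

Gabard \cite{Gabard12} proposed to approach the conjecture by similar counts
with pencils of curves of higher degree. Theorem~\ref{thm:main} shows that, for
the schemes $S$, no such count can remain valid in the presence of arbitrary
additional ovals.

\subsection{Klein's principle}
\label{sec:klein}
A curve of type~I cannot gain a component by passing through a curve with a
single node. This is Marin's interpretation of Klein's remark, see
\cite[\S5]{Viro86}. It concerns a deformation of one curve, whereas
Conjecture~\ref{conj} compares all curves of a given degree. A statement closer
to Klein's principle is that no scheme of type~I can be enlarged by empty ovals.
Our schemes $S$ do have this property, by Lemma~\ref{lem:empty}. So it is
strictly weaker than maximality, even for schemes of type~I.

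\section{Preliminaries}
\label{sec:prelim}
From here on all curves have even degree $2k$. General references are
\cite{Viro86,Viro90}.

\subsection{Real Schemes}
The \emph{regions} of a curve $A$ are the closures of the components of
$\RP^2\setminus\R A$. They are the vertices of a tree whose edges are the ovals.
Exactly one region is non-orientable, and we call it the \emph{root}. The rooted
tree determines the real scheme. The regions that are discs are the interiors
of the empty ovals.

We regard a form of even degree as a smooth function on $\RP^2$ by evaluating it
on the sphere $x_0^2+x_1^2+x_2^2=2$. The form defining $A$ has opposite signs on
adjacent regions.

\subsection{Congruences}
An oval is \emph{even} or \emph{odd} according to the parity of the number of
ovals enclosing it. Let $p$ and $n$ be the numbers of even and odd ovals.

\begin{Thm}[see {\cite[\S3]{Viro86}}]\label{thm:cong}
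Let $A$ be a curve of degree $2k$.
\begin{enumerate}
\item \textup{(Gudkov, Rokhlin)} If $A$ is an $M$-curve, then
$p-n\equiv k^2 \pmod 8$.
\item \textup{(Gudkov--Krakhnov, Kharlamov)} If $A$ is an $(M-1)$-curve, then
$p-n\equiv k^2\pm1 \pmod 8$.
\item \textup{(Kharlamov, Marin \cite{Marin,Rokhlin})} If $A$ is an
$(M-2)$-curve and $p-n\equiv k^2+4\pmod 8$, then $A$ is of type~I.
\end{enumerate}
\end{Thm}

The hypotheses of Part 3) depend only on the degree and the real scheme. Hence
every real scheme that satisfies them is of type~I.

\begin{Lem}\label{lem:empty}
Let $R$ be a real scheme of degree $2k$ with $M-2$ ovals and
$p-n\equiv k^2+4\pmod 8$. Then $R$ cannot be obtained from a larger real scheme
of degree $2k$ by deleting empty ovals.
\end{Lem}
\begin{proof}
A larger scheme has $M-2+j$ ovals with $j\in\{1,2\}$. By
Theorem~\ref{thm:cong}, it satisfies $p-n\equiv k^2+d\pmod 8$ with
$|d|\leq2-j$. Deleting an empty oval changes $p-n$ by $\pm1$. So $R$ would
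satisfy $p-n\equiv k^2+d'\pmod 8$ with $|d'|\leq2$, a contradiction.
\end{proof}

\section{Curves from Sign Patterns}
\label{sec:patterns}
The outcome of Hilbert's method depends only on the signs of the perturbing
forms along the conic. In this section we prove a precise version of this fact.
Let
\[
q=x_1^2+x_2^2-x_0^2,\qquad E=\{q=0\}\subset\RP^2 .
\]
We identify $E$ with $\T=\R/2\pi\Z$ by
$\theta\mapsto(1:\cos\theta:\sin\theta)$.

\begin{Def}
A \emph{sign function} is a function $\T\to\{-1,0,1\}$ that has finitely many
zeros, is locally constant away from them, and changes sign at each of them. A
\emph{pattern} is a sequence $s=(s_0,\dots,s_k)$ of sign functions such that
$s_i$ has at most $4i$ zeros and consecutive members have no common zero. In
particular, $s_0$ is constant.
\end{Def}

\begin{Def}
The \emph{diagram} of a pattern $s$ is the following division of $\RP^2$. We
draw $2k$ circles concentric with $E$ in the chart $x_0=1$, of which $k$ lie on
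each side of $E$. They cut $\RP^2$ into $2k+1$ closed \emph{rows}. From the
outside to the inside, these are
\[
\text{outer rows }0,\dots,k-1,\qquad\text{middle row }k,\qquad
\text{inner rows }k-1,\dots,0 .
\]
For $k\geq1$, outer row $0$ is a M\"obius band and inner row $0$ is a disc. Each
row carries a sign function of the polar angle $\theta$:
\[
s_i\text{ on outer row }i,\qquad s_k\text{ on the middle row},\qquad
(-1)^{k-i}s_i\text{ on inner row }i .
\]
We cut each row radially at the zeros of its sign function. The resulting closed
pieces are the \emph{bricks}, and each brick has a sign. We write $P(s)$ for the
union of the positive bricks.
\end{Def}

Two bricks in consecutive rows \emph{overlap} if they share an arc. We join any
two overlapping bricks of equal sign, and call the connected components of the
resulting graph \emph{clusters}. Since consecutive rows have no common zero,
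$P(s)$ is a surface with boundary. The clusters correspond to the components of
$P(s)$ and of the closure of its complement.

\begin{Prop}\label{prop:pattern}
For every pattern $s=(s_0,\dots,s_k)$ with $k\geq1$ there are a form $f$ of
degree $2k$ defining a nonsingular curve and a homeomorphism of $\RP^2$ that
maps $\{f\geq0\}$ onto $P(s)$.
\end{Prop}
\begin{proof}
The function $s_i$ has $2r$ zeros for some $r\leq2i$. We join them in pairs by
lines with equations $\ell_1,\dots,\ell_r$ and put
$h_i=\pm x_0^{2i-r}\ell_1\cdots\ell_r$. The restriction $c_i$ of $h_i$ to $E$
has only simple zeros. For the right choice of $\pm$, its sign is $s_i$.

By induction on $j$, we construct forms $f_j$ of degree $2j$ such that
\begin{enumerate}
\item $0$ is a regular value of $f_j$ on $\RP^2$,
\item $f_j=c_j$ on $E$,
\item a homeomorphism of $\RP^2$ that fixes $E$ pointwise maps $\{f_j\geq0\}$
onto $P(s_0,\dots,s_j)$.
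\end{enumerate}
We start with the constant $f_0=s_0$. Let $j\geq1$.

\emph{A collar of $E$.}
As $c_{j-1}$ has simple zeros, the zero set of $f_{j-1}$ is transverse to $E$.
Hence $E$ has a closed neighborhood $U$ with smooth coordinates
$(\theta,u)\in\T\times[-\delta,\delta]$ such that $u=q$, the coordinate $\theta$
extends the angle on $E$, and the zero set of $f_{j-1}$ in $U$ consists of
segments $\theta=\mathrm{const}$. Then
\[
f_{j-1}=w(\theta,u)\,c_{j-1}(\theta)\quad\text{on }U,
\]
where $w$ is smooth and positive, and $w=1$ on $E$. Let $\rho$ be a smooth even
function with $\rho(0)=1$ that decreases strictly on $[0,\delta]$ and vanishes
on $[\delta,\infty)$. We define $\tilde h=w\rho(u)c_j(\theta)$ on $U$ and
$\tilde h=0$ elsewhere. Note that $\tilde h=h_j=c_j$ on $E$.

\emph{An isotopy.}
For $\varepsilon>0$ and $\tau\in[0,1]$ let
\[
F_\tau=qf_{j-1}+\varepsilon\bigl((1-\tau)h_j+\tau\tilde h\bigr).
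\]
The critical points of $qf_{j-1}$ with value $0$ are the zeros $z\in E$ of
$c_{j-1}$. They are nondegenerate, and $c_j(z)\neq0$ by the definition of a
pattern. For small $\varepsilon$, the function $F_\tau$ has exactly one critical
point near each $z$. Its value is $\varepsilon c_j(z)+O(\varepsilon^2)$,
uniformly in $\tau$. By compactness, we can therefore fix $\varepsilon>0$ such
that $0$ is a regular value of $F_\tau$ for all $\tau\in[0,1]$. The form
$f_j=F_0/\varepsilon$ satisfies 1) and 2).

Consider the time-dependent vector field
$-\partial_\tau F_\tau\,\nabla F_\tau/|\nabla F_\tau|^2$, cut off away from the
zero set of $F_\tau$. Its flow carries $\{F_0\geq0\}$ onto $\{F_1\geq0\}$. The
flow fixes $E$ pointwise, because $\partial_\tau F_\tau=0$ on $E$. So it remains
to prove 3) with $F_1$ in place of $f_j$.

\emph{The signs of $F_1$ outside $U$.}
Here $F_1=qf_{j-1}$. The sign of $f_{j-1}$ on $U$ depends only on $\theta$.
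Hence the closure of $\RP^2\setminus U$, with the signs of $f_{j-1}$, is
homeomorphic to $\RP^2$ cut open along $E$, with the signs of $f_{j-1}$. The
homeomorphism preserves $\theta$ on the boundary. By induction, this is the
diagram of $(s_0,\dots,s_{j-1})$ cut open along $E$. The factor $q$ reverses the
signs on the inner piece. We obtain the diagram of $(s_0,\dots,s_j)$ without the
annulus $V$ between the central circles of its two rows of index $j-1$. (For
$j=1$, take any concentric circle in the interior of each of these rows.)

\emph{The signs of $F_1$ in $U$.}
On the half of $U$ where $u$ has sign $\pm$, we have
\[
\frac{F_1}{w\,|u|}=\pm c_{j-1}(\theta)
+\varepsilon\,\frac{\rho(u)}{|u|}\,c_j(\theta).
\]
The quotient $\rho(u)/|u|$ decreases strictly from $\infty$ to $0$ as $|u|$ runs
from $0$ to $\delta$. So the zero set of $F_1$ in this half is a graph over the
closure of the set $\{\pm s_{j-1}s_j<0\}$. If this set is all of $\T$, the graph
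is a circle. Otherwise it consists of one arc over each component. The arc ends
on $E$ at a zero of $s_j$, and on $\partial U$ at a zero of $s_{j-1}$.

In the corresponding half of $V$, the boundary of $P(s_0,\dots,s_j)$ has the
same description, except that each arc is made of a circular arc and two radial
segments. The components of $\{\pm s_{j-1}s_j<0\}$ have disjoint closures. So
corresponding arcs can be moved onto each other in disjoint sectors, keeping the
boundary of the half annulus fixed. The signs agree on $E$, hence everywhere.
This proves 3).

Finally, a generic small perturbation $f$ of $f_k$ has a nonsingular complex
zero set. By 1), it does not change the isotopy class of $\{f_k\geq0\}$.
\end{proof}

We say that the pattern $s$ \emph{yields} the real scheme of this curve. The
regions are the clusters, and the root is the cluster containing outer row $0$.
A brick is \emph{isolated} if it is not a whole row and forms a cluster by
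itself. An isolated brick is a disc, so it contributes one empty oval.

All our patterns are modifications of one basic pattern.

\begin{Def}
A \emph{comb} of order $i\geq1$ on a closed arc $J\subsetneq\T$ is a sign
function that is negative exactly on $2i$ open arcs with disjoint closures
contained in $J$. These arcs are its \emph{teeth}. It is positive on $2i-1$
\emph{gaps} between consecutive teeth, and on one \emph{long} arc that contains
$\T\setminus J$. We use the same names for the bricks of a row that carries a
comb or the negative of a comb. A row without zeros counts as a long brick.

A pattern is \emph{standard} if $s_0=s_k=1$ and $s_i$ is a comb of order $i$ on
$J_i$ for $1\leq i\leq k-1$, where the arcs $J_i$ are pairwise disjoint.
\end{Def}

\begin{Lem}\label{lem:standard}
Let $k\geq3$. The isolated bricks of a standard pattern are
\begin{enumerate}
\item the teeth of the outer rows, which are negative,
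\item the gaps of the inner rows $i$ with $k-i$ odd, which are negative,
\item the gaps of the inner rows $i$ with $k-i$ even, which are positive.
\end{enumerate}
Of these bricks, $a$ are negative and $g$ are positive. The remaining positive
bricks form one cluster $X$, and the remaining negative bricks form one cluster
$Y$. The pattern yields Harnack's scheme $\sch{a\sqcup1\sch{g}}$.
\end{Lem}
\begin{proof}
Since the arcs $J_i$ are disjoint, a tooth or a gap overlaps exactly the long
bricks of the two neighboring rows. The only other overlaps are those between
long bricks of consecutive rows.

In the outer rows and the middle row, all long bricks are positive. Hence the
teeth are isolated, and all other bricks of these rows lie in one cluster $X$.

In inner row $i$, the long brick and the gaps have sign $(-1)^{k-i}$. The teeth,
and the long bricks of the neighboring rows, have the opposite sign. Hence the
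gaps are isolated, and each tooth joins the long bricks of rows $i-1$ and $i+1$.
So the positive teeth and long bricks are connected to the middle row and lie in
$X$. The negative ones form a single cluster $Y$.

There are $\sum_{i=1}^{k-1}2i=k(k-1)$ bricks of the first kind. Writing
$2i-1=i+(i-1)$, we count $1+\dots+(k-1)$ bricks of the second kind and
$1+\dots+(k-2)$ of the third. This gives the numbers in \eqref{eq:ag}. The root
is $X$. Two discs are never adjacent, so the negative discs are adjacent to $X$
and the positive discs to $Y$.
\end{proof}

\section{Schemes of Type I}
\label{sec:typeI}
We change the last two members of a standard pattern. This costs two ovals and
lowers $p-n$ by a prescribed multiple of $4$.

\begin{Prop}\label{prop:typeI}
Let $k\geq3$ and $1\leq v\leq2k-3$. Then
\[
R_v=\sch{(a-2v-1)\sqcup1\sch{g+2v-1}}
\]
is a real scheme of degree $2k$ with $M-2$ ovals. If $v$ is odd, then $R_v$ is
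of type~I.
\end{Prop}
\begin{proof}
We start from a standard pattern and fix a tooth $B$ of $s_{k-2}$. We choose an
open arc $C$ whose closure lies in $B$, and a closed arc $J\subset C$. Put
$t=2k-2-v\geq1$. We replace $s_{k-1}$ and $s_k$ as follows.
\begin{itemize}
\item The new $s_{k-1}$ is negative exactly on $t$ teeth in $J_{k-1}$ and $v$
teeth in $J$. It is positive on $t-1$ gaps in $J_{k-1}$, on $v-1$ gaps in $J$,
and on two arcs $L_1,L_2$ between the two groups of teeth.
\item The new $s_k$ is negative exactly on $C$.
\end{itemize}
This is a pattern, because $s_{k-1}$ still has $4(k-1)$ zeros. The overlaps
among rows of index at most $k-2$ are unchanged. We go through the new overlaps,
keeping the names $X$ and $Y$ from Lemma~\ref{lem:standard}.

In outer row $k-1$, the bricks $L_1$, $L_2$ and the gaps in $J_{k-1}$ are
positive. Each joins the long brick of outer row $k-2$ to the positive brick of
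the middle row, so all of them lie in $X$. The $t$ teeth in $J_{k-1}$ are
isolated and negative. So are the teeth of outer row $k-2$ other than $B$. The
$v$ teeth in $J$ join the negative bricks $B$ and $C$. The $v-1$ gaps in $J$ lie
between $B$ and $C$, so they are isolated and positive.

In inner row $k-1$ the signs are reversed. The $t$ teeth in $J_{k-1}$ join the
positive brick of the middle row to the long brick of inner row $k-2$, which
therefore stays in $X$. The $t-1$ gaps in $J_{k-1}$ are isolated and negative.
The bricks $L_1$, $L_2$ and the gaps in $J$ are negative. Each overlaps both $C$
and the tooth $B$ of inner row $k-2$. So they lie in $Y$, together with $C$ and
the outer bricks joined to $C$. The $v$ teeth in $J$ lie between $C$ and $B$, so
they are isolated and positive. Each gap of inner row $k-2$ is covered by $L_1$
or $L_2$ and stays isolated.

Again $X$ and $Y$ are the only clusters that are not isolated bricks. We compare
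with the standard pattern. The isolated negative bricks that are lost are the
outer tooth $B$, then $v$ teeth of outer row $k-1$, and $(2k-3)-(t-1)=v$ gaps of
inner row $k-1$. We gain $(v-1)+v$ isolated positive bricks. So the pattern
yields $R_v$, which is a real scheme of degree $2k$ by
Proposition~\ref{prop:pattern}.

The scheme $R_v$ has $p=a-2v$ and $n=g+2v-1$. Hence
\[
p+n=a+g-1=M-2,\qquad p-n=a-g+1-4v=k^2-4v .
\]
If $v$ is odd, then Part 3) of Theorem~\ref{thm:cong} applies to every curve of
degree $2k$ with this scheme.
\end{proof}

\begin{Exm}\label{ex:sextic}
For $k=3$ we obtain $R_1=\sch{6\sqcup1\sch{2}}$ and
$R_3=\sch{2\sqcup1\sch{6}}$. These are the two $(M-2)$-schemes of type~I in the
classification of sextics \cite{Rokhlin,Nikulin}.
\end{Exm}

\section{The Larger Schemes}
\label{sec:larger}
We now change the first members of a standard pattern instead of the last ones.
This creates a second non-empty oval without lowering the number of ovals. We
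then prove the statements of Section~\ref{sec:intro} and list the first
examples.

The two tables below give the cluster of each brick in the rows of small index.
An entry $r^+$ or $r^-$ stands for $r$ isolated bricks of the indicated sign.

\begin{Prop}\label{prop:even}
For even $k\geq4$, the schemes $S'$ and $S''$ are real schemes of degree $2k$.
\end{Prop}
\begin{proof}
We keep $s_2,\dots,s_k$ from a standard pattern and fix a tooth $B$ of $s_2$.
Let $s_1$ be a comb of order $1$ on a closed arc contained in $B$, and let
$s_0=-1$. As $k$ is even, the inner rows $2,1,0$ carry $s_2,-s_1,-1$.

The overlaps among rows of index at least $2$ are those of
Lemma~\ref{lem:standard}. On either side of $E$, the teeth and the gap of row
$1$ overlap exactly $B$ and row $0$. The long brick of row $1$ overlaps row $0$
and all bricks of row $2$. Comparing signs, we find the following clusters,
where $Z$ is a new negative cluster.
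\[
\begin{array}{l|c|c|c|l}
\text{row}&\text{sign function}&\text{long brick}&\text{gaps}&\text{teeth}\\
\hline
\text{outer }0 & -1 & Z & & \\
\text{outer }1 & s_1 & X & 1^+ & Z\\
\text{outer }2 & s_2 & X & X & B\text{ in }Z,\text{ and }3^-\\ \hline
\text{inner }2 & s_2 & X & 3^+ & Y\\
\text{inner }1 & -s_1 & Y & Y & 2^+\\
\text{inner }0 & -1 & Y & &
\end{array}
\]
The root is $Z$. It is adjacent to $X$ and to the gap of outer row $1$. All
other isolated positive bricks lie in inner rows and are adjacent to $Y$. All
isolated negative bricks are adjacent to $X$, and so is $Y$.

Compared with the standard pattern, four isolated negative bricks are lost: the
two teeth of outer row $1$, the outer tooth $B$, and the gap of inner row $1$.
The two teeth of inner row $1$ are new discs adjacent to $Y$. So the pattern
yields
\[
\sch{1\sqcup1\sch{(a-4)\sqcup1\sch{g+2}}}=S''.
\]

Next, let $G$ be a gap of $s_2$ next to $B$. We lengthen the tooth of $s_1$ on
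the side of $G$ until its endpoint lies in $G$. The only new overlap is between
this tooth and $G$, and no overlap disappears. In the outer rows the two bricks
have opposite signs, so the clusters there do not change. In the inner rows both
were isolated and positive, and they merge into one disc. The modified pattern
yields $S'$.
\end{proof}

\begin{Prop}\label{prop:odd}
For odd $k\geq5$, the schemes $S'$ and $S''$ are real schemes of degree $2k$.
\end{Prop}
\begin{proof}
We keep $s_0=1$ and $s_3,\dots,s_k$ from a standard pattern and fix a tooth $B$
of $s_3$. Let $s_2$ be a comb of order $2$ on a closed arc $J_2\subset B$. Let
$s_1=-\sigma$, where $\sigma$ is a comb of order $1$ on a closed arc disjoint
from $J_2$. As $k$ is odd, the inner rows $3,2,1,0$ carry
$s_3,-s_2,-\sigma,-1$.

The overlaps among rows of index at least $3$ are those of
Lemma~\ref{lem:standard}. On either side of $E$, the teeth and gaps of row $2$
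overlap exactly $B$ and the long brick of row $1$. The long brick of row $2$
overlaps all bricks of rows $1$ and $3$. Row $0$ overlaps all bricks of row $1$.
This gives the following clusters, where $Z$ is again a new negative cluster.
\[
\begin{array}{l|c|c|c|l}
\text{row}&\text{sign function}&\text{long brick}&\text{gaps}&\text{teeth}\\
\hline
\text{outer }0 & 1 & X & & \\
\text{outer }1 & -\sigma & Z & 1^- & X\\
\text{outer }2 & s_2 & X & 3^+ & Z\\
\text{outer }3 & s_3 & X & X & B\text{ in }Z,\text{ and }5^-\\ \hline
\text{inner }3 & s_3 & X & 5^+ & Y\\
\text{inner }2 & -s_2 & Y & Y & 4^+\\
\text{inner }1 & -\sigma & Y & Y & 2^+\\
\text{inner }0 & -1 & Y & &
\end{array}
\]
The root is $X$. It is adjacent to $Y$, to $Z$, and to all isolated negative
bricks. The three gaps of outer row $2$ are adjacent to $Z$, and all other
isolated positive bricks are adjacent to $Y$.

In the rows of the table, the standard pattern has $2+4+6+3=15$ isolated
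negative bricks, and the new pattern has $6$. In the same rows, the number of
discs adjacent to $Y$ grows from $5+1$ to $11$. So the pattern yields
\[
\sch{(a-9)\sqcup1\sch{3}\sqcup1\sch{g+5}}=S''.
\]

Next, let $D$ be a tooth of $s_{k-1}$ that shares an endpoint with the long arc.
Let $C$ be an open arc around this endpoint whose closure contains no other zero
of $s_{k-1}$. We replace $s_k$ by the sign function that is negative exactly on
$C$. The positive brick of the middle row still overlaps all bricks of both
neighboring rows. The negative brick $C$ joins the outer tooth $D$ to the long
brick of inner row $k-1$, and it overlaps no other negative brick. Thus $D$
becomes part of $Y$, and the modified pattern yields $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $S=R_1$ for even $k$ and $S=R_3$ for odd $k$. By
Proposition~\ref{prop:typeI}, $S$ is a real scheme of degree $2k$ and type~I
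with $M-2$ ovals. The schemes $S'$ and $S''$ are real schemes of degree $2k$ by
Propositions~\ref{prop:even} and~\ref{prop:odd}. In both cases $S'$ arises from
$S''$ by deleting one empty oval.

For even $k$, we delete the outer non-empty oval of $S'$. This leaves the
arrangement $1\sch{g+1}$ and $1+(a-4)$ empty ovals outside it. For odd $k$, we
delete the oval of $S'$ that encloses three empty ovals. This leaves
$1\sch{g+5}$ and $(a-10)+3$ empty ovals outside it. In both cases we obtain $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Theorem~\ref{thm:main} covers $m\geq8$. The statement for $m=2k\leq6$ is due to
Rokhlin, and we recall why it holds. By the classification of curves of these
degrees \cite{Rokhlin,Nikulin}, the schemes of type~I are the schemes with $M$
ovals, the nest of depth $k$, and the two schemes of Example~\ref{ex:sextic}.
Schemes of the first two kinds are maximal by the theorems of Harnack and
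B\'ezout. By B\'ezout's theorem for lines, a sextic with two non-empty ovals
consists of a nest of depth three. So the last two schemes could only be
enlarged by empty ovals, which Lemma~\ref{lem:empty} excludes.
\end{proof}

\begin{Exm}
In the three smallest degrees, the schemes $S$ and $S''$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|l}
2k & M & S & p-n\text{ for }S & S''\\ \hline
8 & 22 & \sch{15\sqcup1\sch{4}} & 12 & \sch{1\sqcup1\sch{14\sqcup1\sch{5}}}\\
10 & 37 & \sch{23\sqcup1\sch{11}} & 13 & \sch{21\sqcup1\sch{3}\sqcup1\sch{11}}\\
12 & 56 & \sch{42\sqcup1\sch{11}} & 32 & \sch{1\sqcup1\sch{41\sqcup1\sch{12}}}
\end{array}
\]
\end{Exm}

The proofs explain why the first even degree in which the implication fails
is~$8$. Suppose that an even oval encloses $p_0$ even and $n_0$ odd ovals.
Deleting it changes $p-n$ by $2(n_0-p_0)-1$. Unless the oval is empty, this can
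carry the residue $k^2\pm1$ of an $(M-1)$-curve to the residue $k^2+4$ that
forces type~I. The two sextic schemes of Example~\ref{ex:sextic} are protected
by B\'ezout's theorem, which leaves no room for a second non-empty oval. From
degree $8$ on, there is room.

\end{document}
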